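\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remarks}{\bf Remarks}
\newtheorem*{remark}{\bf Remark}

\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}\newcommand{\gS}{\mathfrak S}
\newcommand{\gn}{\mathfrak n}
\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\be}{\mathbf e}\newcommand{\bc}{\mathbf c}\newcommand{\bp}{\mathbf p}
\newcommand{\g}{\gamma}\newcommand{\D}{\Delta}\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}\newcommand{\vk}{\varkappa}
\newcommand{\vt}{\vartheta}\newcommand{\ve}{\varepsilon}
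\newcommand{\lan}{\langle}\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Optimal lower estimates of total bandwidth]
{Optimal lower estimates of total bandwidth for Schr\"odinger operators on periodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how small the total length of the spectral bands of a Schr\"odinger operator on a periodic discrete graph can be. We prove a lower estimate which does not involve the vertex degrees and has the best possible constant. For operators with non-overlapping bands the corresponding extremal problem is solved exactly. For the Laplacian, the bound of Korotyaev and Saburova, which is exponentially small in the number $\nu$ of vertices of the quotient graph, is replaced by $4/\nu^2$, and this order is optimal. A second estimate, which depends on the diameter of the spectrum, implies their bound for every graph and potential and is asymptotically attained at large coupling. The main tool is a sharp inequality between determinants of the fiber operators.
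\end{abstract}

\maketitle

\section{Introduction}

Schr\"odinger operators on periodic graphs are the tight-binding models of crystals. The spectrum of such an operator $H$ is formed by finitely many bands $\s_1,\dots,\s_\nu$, and the total bandwidth $\gS(H)=\sum_j|\s_j|$ measures the range of energies at which waves propagate. Our aim is to find optimal lower bounds for $\gS(H)$.

On the lattice $\Z$ a lower bound was obtained by Last \cite{L92}. For periodic Jacobi matrices see Korotyaev and Krasovsky \cite{KK03} and Hatino\u{g}lu \cite{H23}; the latter paper uses logarithmic capacity and Chebyshev polynomials. For the Hill operator, Ashbaugh and Svirsky \cite{AS92} described the potentials in an $L^\infty$-ball with the narrowest first band.

For general periodic graphs the first lower bound is due to Korotyaev and Saburova \cite{KS22}, who derived it from the trace formulas of \cite{KS21}. They extended it to magnetic operators in \cite{KS23}. The large coupling regime was studied by Fillman \cite{F25} and Saburova \cite{S26}. The lower bounds in \cite{KS22,KS23,S26} have a power of the maximal vertex degree in the denominator, so they may be exponentially small even when the potential vanishes.

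We show that this loss is not necessary. In place of traces of powers of the fiber operators we compare their determinants. This gives an estimate which is free of the degrees, and we construct graphs which show that it is optimal.

\subsection{Schr\"odinger operators on periodic graphs}
Let $\cG=(\cV,\cE)$ be a connected graph, with loops and multiple edges allowed, on which $\Z^d$ acts freely with a finite quotient $\cG_*=(\cV_*,\cE_*)$. The quotient is called the \emph{fundamental graph}, and $\nu=\#\cV_*$. Every edge, including a loop, has two orientations $\be$ and $\underline\be$. The sets of oriented edges of $\cG$ and $\cG_*$ are $\cA$ and $\cA_*$. The degree $\vk_x$ counts the oriented edges starting at $x$. For a real function $w$ on $\cV_*$ we write $w_-=\min w$, $w_+=\max w$ and $\diam w=w_+-w_-$.

Given a real periodic potential $V$, we consider on $\ell^2(\cV)$ the operator
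$$
H=\D+V,\qquad (\D f)_x=\sum_{(x,y)\in\cA}(f_x-f_y).
$$
The paper \cite{KS22} deals with $-\D+V=-(\D-V)$, so we quote its results with $V$ replaced by $-V$. The normalized Laplacian is $\D_\gn=\vk^{-1/2}\D\vk^{-1/2}$.

\subsection{Edge and cycle indices}
Choosing a vertex in each orbit, we identify $\cV$ with $\cV_*\times\Z^d$. The lifts of an edge $\be=(x,y)\in\cA_*$ then go from $(x,m)$ to $(y,m+\tau(\be))$, where $\tau(\be)=-\tau(\underline\be)\in\Z^d$ is the \emph{index} of $\be$ \cite{KS14}. A \emph{path} is a sequence of consecutive oriented edges, and its index is the sum of their indices. A \emph{cycle} is a closed path. The set of cycles of length $n$ in $\cG_*$ is denoted by $\cC_n$. Since $\cG$ is connected, every vector of $\Z^d$ is the index of a cycle. Put
$$
\g=\min\{n:\ \tau(\bc)\ne0\ \text{for some}\ \bc\in\cC_n\}.
$$
We call a cycle of length $\g$ with non-zero index \emph{minimal}. A minimal cycle has no repeated vertices, since otherwise it would split into two shorter cycles, one of them with non-zero index. Hence $\g\le\nu$. Its edges are distinct as unoriented edges; for $\g=2$ this holds because $(\be,\underline\be)$ has zero index.

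\subsection{Spectrum of Schr\"odinger operators}
By Floquet theory \cite{KS14}, $H$ is unitarily equivalent to the direct integral over $k\in\T^d=\R^d/(2\pi\Z)^d$ of the Hermitian $\nu\times\nu$ matrices
$$
H(k)=\D(k)+V,\qquad \D(k)=\vk-A(k),\qquad
A_{xy}(k)=\sum_{\be=(x,y)\in\cA_*}e^{i\lan\tau(\be),k\ran}.
$$
Here
\begin{equation}\label{form}
\lan\D(k)f,f\ran=\frac12\sum_{\be=(x,y)\in\cA_*}\big|f_x-e^{i\lan\tau(\be),k\ran}f_y\big|^2\ge0.
\end{equation}
Let $\la_1(k)\le\dots\le\la_\nu(k)$ be the eigenvalues of $H(k)$. The bands are $\s_j=\la_j(\T^d)=[\la_j^-,\la_j^+]$, and their union is $\s(H)$. We say that the bands \emph{do not overlap} if their interiors are disjoint. In this case $\gS(H)$ equals the Lebesgue measure $|\s(H)|$.

Section \ref{S2} contains the results. Section \ref{S3} deals with determinants and traces of the fiber operators. The estimates for Schr\"odinger operators and for Laplacians are proved in Sections \ref{S4} and \ref{S5}. In Section \ref{S6} we construct the examples which prove optimality.

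\section{Main results}\label{S2}

\subsection{Overview of known estimates}
The main theorem of \cite{KS22} states that
\begin{equation}\label{old}
\frac{2d_*}{v_*^{\nu-1}}\le\gS(H)\le4\cI,\qquad
|\s(H)|\ge\frac{2d_*}{\nu\,v_*^{\nu-1}},
\end{equation}
where $v_*=\vk_++\diam(V+\vk)$ and $d_*=2\lceil d/2\rceil$. The invariant $\cI$ is the least possible number of unoriented edges of $\cG_*$ with non-zero index. The upper bound comes from \cite{KS20} and is not discussed further here. The paper \cite{KS22} also contains bounds in terms of cycles of a given length. For the length $\g$ they read
\begin{equation}\label{old2}
\gS(H)\ge\frac{\max\{\cN_\g^+,2\cN_\g^{odd}\}}{\g\,v_*^{\g-1}},
\end{equation}
see also \cite[Remark 1.4]{S26}. Here $\cN_\g^+$ is the number of minimal cycles, and $\cN_\g^{odd}$ is the number of those whose index has an odd sum of components.

\subsection{Estimates for Schr\"odinger operators}
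For $t\ge0$ define $\vt=\vt(t)\ge0$ and $P(t)$ by
\begin{equation}\label{P}
t=2\g(\cosh\vt-1),\qquad P(t)=2(\cosh\g\vt-1).
\end{equation}
Then $P$ is a polynomial of degree $\g$ with non-negative coefficients, and
$$
P'(t)=\frac{\sinh\g\vt}{\sinh\vt}=U_{\g-1}\Big(1+\frac t{2\g}\Big),\qquad P'(0)=\g,
$$
where $U_n$ is the Chebyshev polynomial of the second kind. We measure the potential by
$$
q=\sum_{x\in\cV_*}(V_x-V_-).
$$

\begin{theorem}\label{T1}
i) For every periodic graph and every periodic potential
\begin{equation}\label{main}
\gS(H)\ge\frac8e\cdot\frac1{\nu\,U_{\g-1}\big(1+\frac q{2\g}\big)},
\end{equation}
\begin{equation}\label{meas}
|\s(H)|\ge\max_j|\s_j|\ge\frac{e^{-(\g-1)\vt(q)}}{2\nu^2}.
\end{equation}

ii) For any prescribed $d\ge1$, $\g\ge2$ and $q\ge0$, the infimum of $\nu\,\gS(H)$ over all graphs and potentials with these parameters is at most $8/U_{\g-1}(1+\frac q{2\g})$.

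iii) In every dimension $d$ the constant $8/e$ in \eqref{main} is the best possible, even for graphs without loops and multiple edges.
\end{theorem}

\begin{remarks}
1) By item ii), the dependence on $\g$ and $q$ in \eqref{main} is optimal up to the factor $e$ in the whole range $\g\ge2$, $q\ge0$. If $\g=1$, then $\gS(H)\ge4$ by Lemma \ref{Ltr}.

2) We have $P'(q)\le\g e^{(\g-1)\vt(q)}$ and $\g\vt(q)^2\le q\le\nu\diam V$. Thus \eqref{main} gives
$$
\gS(H)\ge\frac8{e\,\nu\g}\,e^{-\sqrt{\g q}}\ge\frac8{e\,\nu^2}\,e^{-\nu\sqrt{\diam V}}.
$$
\end{remarks}

The result becomes more precise if the potential is counted from the bottom of the spectrum. Put
$$
q_0=q_0(H)=\sum_{x\in\cV_*}(V_x-\la_1^-).
$$
Testing $H(0)$ on the constant vector and using \eqref{form}, we get $0\le q_0\le q$. Let $\g\ge2$. The function $F(t)=t-P(t)/P'(t)$ vanishes at $0$, tends to infinity, and satisfies $F'=PP''/(P')^2>0$ for $t>0$. So it is an increasing bijection of $[0,\infty)$.

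\begin{theorem}\label{T2}
Let $\g\ge2$.

i) Define $t\ge0$ by $F(t)=q_0$. Then
\begin{equation}\label{ref1}
\nu\,\gS(H)\ge\frac8{P'(t)}\,\max\Big\{\frac1e\,,\ \frac{P(t)}{P(t)+4}\Big\}.
\end{equation}
If the bands do not overlap, then
\begin{equation}\label{ref2}
\nu\,\gS(H)\ge\frac8{P'(t)}.
\end{equation}

ii) For any $d\ge1$ and $t\ge0$ there is a sequence of operators with these $d$ and $\g$ and with non-overlapping bands, along which $q_0\to F(t)$ and $\nu\,\gS(H)\to8/P'(t)$.
\end{theorem}

\begin{remark}
Thus \eqref{ref2} is exact for all $d,\g,q_0$. Since $P(t)\ge\g t\ge\g q_0$, the general estimate \eqref{ref1} is asymptotically exact as $\g q_0\to\infty$. We do not know whether \eqref{ref2} remains true for overlapping bands.
\end{remark}

In the extremal sequences of Theorems \ref{T1} and \ref{T2} both $\nu$ and $\vk_+$ tend to infinity. The next theorem is better suited to small degrees or to large potentials on a fixed graph. Let
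$$
\rho=\frac{\la_\nu^+-\la_1^-}4,\qquad
\cN=\frac1{2\g}\max_{k\in\T^d}\sum_{\bc\in\cC_\g}\sin^2\frac{\lan\tau(\bc),k\ran}2.
$$
Since $\|A(k)\|\le\vk_+$, we have $4\rho\le v_*+\vk_+\le2v_*$.

\begin{theorem}\label{T3}
i) If $\g=1$, then $\gS(H)\ge4\cN$. If $\g\ge2$, then
\begin{equation}\label{cheb}
\gS(H)\ge\frac{2\cN}{\rho^{\g-1}}\ge2\cN\Big(\frac4{v_*+\vk_+}\Big)^{\g-1}.
\end{equation}
In both cases
\begin{equation}\label{aux}
\cN\ge\max\{1,\ d\,\vk_+^{\g-\nu}\},\qquad |\s(H)|\ge\frac{\gS(H)}{\nu-\g+1}.
\end{equation}

ii) For each $\g\ge2$ there is a family of $\g$-periodic potentials on $\Z$ along which the ratios of the three terms in \eqref{cheb} tend to $1$.
\end{theorem}

\begin{remarks}
1) Item i) gives $\gS(H)\ge\max\{4,2^\g\}\,d\,v_*^{1-\g}\vk_+^{\g-\nu}$. Since $\vk_+\le v_*$ and $d_*\le2d$, it implies both lower bounds in \eqref{old} for every graph and potential.

2) Averaging over $k$, or taking $k=(\pi,\dots,\pi)$, we obtain $4\g\cN\ge\max\{\cN_\g^+,2\cN_\g^{odd}\}$. So \eqref{cheb} exceeds \eqref{old2} by a factor of at least $2^{\g-2}$, and asymptotically by at least $4^{\g-1}/2$ at large coupling. The proof follows the trace method of \cite{KS22}, with the power $\la^\g$ replaced by a primitive of a Chebyshev polynomial.
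\end{remarks}

\subsection{Estimates for combinatorial and normalized Laplacians}

\begin{theorem}\label{T4}
i) On every periodic graph
\begin{equation}\label{lap}
\gS(\D)\ge\frac4{\nu\g}\ge\frac4{\nu^2},\qquad
|\s(\D)|\ge\frac1{2\nu^2},\qquad
\gS(\D_\gn)\ge\frac2{\g\,\#\cE_*}\ge\frac4{\vk_+\nu^2}.
\end{equation}

ii) There is an absolute constant $C$ with the following property. For every $\nu\ge3$ there is a $\Z$-periodic graph with $\#\cV_*=\nu$ and $\vk_+\le8$ such that $|\s(\D)|=\gS(\D)\le C/\nu^2$. For every even $\vk_+\ge16$ there is also a regular $\Z$-periodic graph of degree $\vk_+$ with $\#\cV_*=\nu$ such that $\gS(\D_\gn)\le C/(\vk_+\nu^2)$.
\end{theorem}

\begin{remark}
The corresponding bounds in \cite{KS22} are $\gS(\D)\ge2d_*(2\vk_+-\vk_-)^{1-\nu}$ and $\gS(\D_\gn)\ge2d_*\vk_+^{-\nu}$.
\end{remark}

\subsection{Examples}

\begin{example}
For a $\nu$-periodic potential on $\Z$, $\nu\ge2$, we have $\g=\nu$ and $\cN=1$, and \eqref{cheb} becomes
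$$
|\s(H)|\ge2\big(1+\tfrac14\diam V\big)^{1-\nu}.
$$
For $\nu=100$ and $\diam V=0.01$ the right-hand side exceeds $1.5$. Last's bound $4(2+\diam V)^{1-\nu}$, which coincides with \eqref{old}, is then less than $10^{-29}$.
\end{example}

\begin{example}
For the Laplacian on the Kagome lattice $\g=2$ and $\rho=3/2$. Up to sign, the indices of the minimal cycles are $(1,0)$, $(0,1)$ and $(1,-1)$, so $\cN=9/4$. Thus \eqref{cheb} gives $\gS(\D)\ge3$. The bounds \eqref{old} and \eqref{old2} give $1/4$ and $2$, and the true value is $6$, see \cite{KS22}.
\end{example}

\section{Determinants and traces of fiber operators}\label{S3}

\subsection{An inequality for determinants}
It is classical that a magnetic field can only increase the determinant of a positive lattice Schr\"odinger operator; see Brydges, Fr\"ohlich and Seiler \cite{BFS79}, whose expansion in closed paths we use in Step 1 below. The next theorem gives a sharp bound on the size of the increase.

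\begin{theorem}\label{Tdet}
Let $L(k)=\D(k)+W$, where $W$ is a real potential such that $L(0)>0$. Then $t=\sum_{x\in\cV_*}W_x>0$, and for some $k\in\T^d$
\begin{equation}\label{det}
\frac{\det L(k)}{\det L(0)}\ge1+\frac4{P(t)}.
\end{equation}
\end{theorem}

\begin{remark}
For a constant potential on $\Z$, regarded as $\g$-periodic, we have $\det L(k)=P(t)+2-2\cos k$. So \eqref{det} cannot be improved for any $\g$ and $t$.
\end{remark}

\begin{proof}
We have $t=\lan L(0)\mathbf1,\mathbf1\ran>0$. Put $\vt=\vt(t)$. Fix a minimal cycle $\bc=(\be_1,\dots,\be_\g)$, and let $o$ be its initial vertex.

\emph{Step 1: reduction to one vertex.} Write $L(k)=D-A(k)$ with $D=\vk+W$. Then $D_x\ge L_{xx}(0)>0$. The symmetric matrix $D^{-1/2}A(0)D^{-1/2}$ has non-negative entries, and its largest eigenvalue is less than $1$. By the Perron--Frobenius theorem its spectral radius is less than $1$. Since $|A_{xy}(k)|\le A_{xy}(0)$, all the sums over paths below converge absolutely.

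Let a tilde denote deletion of the row and the column $o$. Then
\begin{equation}\label{dia}
\det\widetilde L(k)=\det\widetilde D\cdot
\exp\Big(-\sum_{l\ge1}\frac1l\Tr\big(\widetilde D^{-1}\widetilde A(k)\big)^l\Big)
\ge\det\widetilde L(0)>0,
\end{equation}
because each trace is real and is largest at $k=0$.

Let $\Pi$ be the set of cycles which start at $o$ and do not return to $o$ before their end. If $\bp\in\Pi$ has the successive vertices $o,x_1,\dots,x_l,o$, put $\omega(\bp)=(D_{x_1}\cdots D_{x_l})^{-1}>0$; for a loop at $o$ this means $\omega(\bp)=1$. Expanding $\widetilde L(k)^{-1}$ in the Neumann series, we find the Schur complement
\begin{equation}\label{schur}
S(k):=\frac{\det L(k)}{\det\widetilde L(k)}
=D_o-\sum_{\bp\in\Pi}\omega(\bp)\cos\lan\tau(\bp),k\ran,\qquad S(0)>0.
\end{equation}
By \eqref{dia}, it suffices to find $k$ such that $S(k)\ge(1+4/P(t))S(0)$.

\emph{Step 2: a positive solution on a cyclic covering.} Choose $b\in\Z^d$ such that $n=\lan\tau(\bc),b\ran\ge1$, and put $\chi(\cdot)=\lan\tau(\cdot),b\ran$. For a function $u$ on $\cV_*\times\Z_{2n}$, where $\Z_{2n}=\Z/2n\Z$, let
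$$
(\widehat Lu)(x,j)=D_xu(x,j)-\sum_{\be=(x,y)\in\cA_*}u\big(y,j+\chi(\be)\big).
$$
Let $\ve_j=1$ for $0\le j<n$ and $\ve_j=-1$ for $n\le j<2n$. Define
$$
u(o,j)=e^{\ve_j\g\vt/2},\qquad
u(x,j)=\sum_{\bp}\frac{u\big(o,j+\chi(\bp)\big)}{D_{x_0}\cdots D_{x_{l-1}}}\quad(x\ne o).
$$
The sum runs over the paths $\bp$ with vertices $x=x_0,\dots,x_l=o$ which meet $o$ only at the end. Then $u>0$, since $\cG_*$ is connected. Separating the first edge of a path, we see that $(\widehat Lu)(x,j)=0$ for $x\ne o$, and
\begin{equation}\label{Luo}
(\widehat Lu)(o,j)=D_ou(o,j)-\sum_{\bp\in\Pi}\omega(\bp)\,u\big(o,j+\chi(\bp)\big).
\end{equation}
As in the usual logarithmic estimate for positive solutions, we divide by $u$ and sum. We compute
$$
X=\frac1{2n}\sum_{x,j}\frac{(\widehat Lu)(x,j)}{u(x,j)}
$$
in two ways.

\emph{Step 3: $X\le0$.} For $\be=(x,y)$ put $g(\be,j)=\log u(y,j+\chi(\be))-\log u(x,j)$. Fix one orientation of each edge of $\cE_*$, agreeing with that of $\bc$ on its edges. Pairing the terms $(\be,j)$ and $(\underline\be,j+\chi(\be))$, we obtain
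$$
X=t-\frac1{2n}\sum_{\be\in\cE_*}\sum_{j\in\Z_{2n}}2\big(\cosh g(\be,j)-1\big).
$$
Keep only the edges of $\bc$ in this sum. The pairs $(\be_l,j)$ split into $2n$ lifts of $\bc$, each of which leads from a point $(o,j)$ to $(o,j+n)$. Since $\ve_{j+n}=-\ve_j$, the $\g$ values of $g$ along a lift add up to $\pm\g\vt$. By the convexity of $\cosh$, each lift contributes at least $2\g(\cosh\vt-1)=t$. Hence $X\le0$.

\emph{Step 4: $X$ in terms of $S$.} For $m\in\Z$ let $c_m=\frac1{2n}\sum_j\ve_j\ve_{j+m}$. The proportion of $j$ with $\ve_{j+m}\ne\ve_j$ is $(1-c_m)/2$, and the two possible sign changes occur equally often. Therefore
$$
\frac1{2n}\sum_j\frac{u(o,j+m)}{u(o,j)}
=1+\frac{1-c_m}2(\cosh\g\vt-1)=1+\frac{P(t)}4(1-c_m).
$$
Let $\alpha_l=\big|\frac1{2n}\sum_j\ve_je^{-i\pi lj/n}\big|^2$. By the Parseval identity on $\Z_{2n}$,
$$
c_m=\sum_{l=0}^{2n-1}\alpha_l\cos\frac{\pi lm}n,\qquad \sum_{l=0}^{2n-1}\alpha_l=1.
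$$
Using \eqref{Luo} and \eqref{schur}, we get
$$
X=S(0)-\frac{P(t)}4\sum_{\bp\in\Pi}\omega(\bp)\big(1-c_{\chi(\bp)}\big)
=S(0)-\frac{P(t)}4\sum_l\alpha_l\Big(S\Big(\frac{\pi l}n\,b\Big)-S(0)\Big).
$$
Since $X\le0$, one of the points $k=\frac{\pi l}nb$ satisfies $S(k)-S(0)\ge4S(0)/P(t)$.
\end{proof}

\subsection{A trace formula}
The following identity is a consequence of the trace formulas of \cite{KS21}. We include its short proof.

\begin{lemma}\label{Ltr}
Let $R$ be a real polynomial of degree $\g$ whose derivative is monic. Then
\begin{equation}\label{tr}
\max_k\big|\Tr R(H(k))-\Tr R(H(0))\big|=4\cN,
\end{equation}
and $\cN\ge1$. If $\g=1$, then $\gS(H)\ge4\cN$. If $\g\ge2$, then $\Tr H(k)$ does not depend on $k$.
\end{lemma}

\begin{proof}
Expand $\Tr(\vk+V-A(k))^l$, $l\le\g$. A term with $r$ factors $A(k)$ is a linear combination of $e^{i\lan\tau(\bc),k\ran}$, $\bc\in\cC_r$, and so it is constant if $r<\g$. This proves the last statement and shows that
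$$
\Tr R(H(k))=\mathrm{const}+\frac{(-1)^\g}\g\sum_{\bc\in\cC_\g}\cos\lan\tau(\bc),k\ran,
$$
which yields \eqref{tr}. The cyclic shifts of a minimal cycle $\bc$ and of its reverse are $2\g$ distinct elements of $\cC_\g$. Taking $k$ with $\lan\tau(\bc),k\ran=\pi$, we get $\cN\ge1$. For $\g=1$ take $R(\la)=\la$; the left-hand side of \eqref{tr} is then at most $\gS(H)$.
\end{proof}

\section{Estimates for Schr\"odinger operators}\label{S4}

\subsection{From determinants to bands}

\begin{proposition}\label{Pband}
Let $\g\ge2$ and $t>q_0$. Then
\begin{equation}\label{b1}
\nu\,\gS(H)\ge2(t-q_0)\log\Big(1+\frac4{P(t)}\Big).
\end{equation}
If the bands do not overlap, then
\begin{equation}\label{b2}
\nu\,\gS(H)\ge\frac{8(t-q_0)}{P(t)}.
\end{equation}
\end{proposition}

\begin{proof}
Put $s=(t-q_0)/\nu$ and $W=V-\la_1^-+s$. Then $L(k)\ge s>0$ for all $k$, and $\sum_xW_x=t$. Take $k$ from Theorem \ref{Tdet}. Let $a_j$ and $b_j$ be the ordered eigenvalues of $L(0)$ and $L(k)$, so that $|b_j-a_j|\le|\s_j|$. The two matrices have the same trace, whence
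$$
\delta:=\sum_{b_j>a_j}(b_j-a_j)=\frac12\sum_j|b_j-a_j|\le\frac12\gS(H).
$$
By \eqref{det},
$$
\log\Big(1+\frac4{P(t)}\Big)\le\sum_{b_j>a_j}\int_{a_j}^{b_j}\frac{d\la}\la\le\frac\delta s,
$$
which is \eqref{b1}. If the bands do not overlap, the intervals of integration lie in $[s,\infty)$, have disjoint interiors and have total length $\delta$. The sum of the integrals is then at most $\log(1+\delta/s)$, and \eqref{b2} follows.
\end{proof}

We record two elementary inequalities. Let $t_0\ge0$, $\vt=\vt(t_0)$ and $y>0$, and define $t$ by $\vt(t)=\vt+y/\g$. Taylor's formula and \eqref{P} give
\begin{equation}\label{el1}
t-t_0\ge2y\sinh\vt+\frac{y^2}\g\cosh\vt,
\end{equation}
\begin{equation}\label{el2}
\log\Big(1+\frac4{P(t)}\Big)=2\log\coth\frac{\g\vt+y}2\ge4e^{-\g\vt-y}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}.i)]
If $\g=1$, then \eqref{main} follows from Lemma \ref{Ltr}. Let $\g\ge2$. We prove the stronger estimate
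\begin{equation}\label{main0}
\nu\,\gS(H)\ge\frac8{e\,P'(q_0)}.
\end{equation}
Use \eqref{b1}, \eqref{el1} and \eqref{el2} with $t_0=q_0$ and $y=1$. Writing $z=\g\vt$, we have
$$
\nu\,\gS(H)\ge\frac8e\,e^{-z}\Big(2\sinh\vt+\frac{\cosh\vt}\g\Big).
$$
For $\vt=0$ this is \eqref{main0}. For $\vt>0$ we use $\cosh\vt\ge\vt^{-1}\sinh\vt$ and $e^{2z}\ge1+2z$ to get
$$
e^{-z}\Big(2\sinh\vt+\frac{\cosh\vt}\g\Big)\frac{\sinh z}{\sinh\vt}
\ge\Big(1+\frac1{2z}\Big)(1-e^{-2z})\ge1.
$$
This proves \eqref{main0}. Since $P'(q_0)\le P'(q)$, we obtain \eqref{main}.

We turn to \eqref{meas}, for any $\g\ge1$. Now take $t_0=q$, $\vt=\vt(q)$ and $y=2$. Put $s=(t-q)/\nu$ and $W=V-V_-+s$, and let $k,a_j,b_j$ be as in the proof of Proposition \ref{Pband}. By \eqref{det},
\begin{equation}\label{m1}
\frac{e^{-\g\vt}}{\cosh^21}\le\frac1{\cosh^2(\frac{\g\vt}2+1)}
\le1-\prod_j\frac{a_j}{b_j}\le\sum_{b_j>a_j}\frac{b_j-a_j}{b_j}
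\le\max_j|\s_j|\cdot\Tr L(k)^{-1}.
\end{equation}
Keep in \eqref{form} only the edges of a spanning tree of $\cG_*$. On a tree the phases are removed by a gauge transformation. Hence $b_j\ge\mu_j+s$, where $0=\mu_1<\mu_2\le\dots\le\mu_\nu$ are the Laplacian eigenvalues of the tree. For a tree, $\nu\sum_{j\ge2}\mu_j^{-1}$ equals the sum of the distances over all unordered pairs of vertices, see \cite{M91}. Each of the $\nu-1$ edges separates at most $\nu^2/4$ pairs, so $\sum_{j\ge2}\mu_j^{-1}\le(\nu-1)\nu/4$. The function $\xi\mapsto\xi/(1+s\xi)$ is increasing and concave on $[0,\infty)$, and therefore
$$
\Tr L(k)^{-1}\le\frac1s+\frac{(\nu-1)\nu}{4+\nu s}.
$$
By \eqref{el1}, $\nu s\ge4e^\vt/\g$ and $4+\nu s\ge4+4\sinh\vt\ge2e^\vt$. Thus $\Tr L(k)^{-1}\le\frac34\nu^2e^{-\vt}$. Since $\frac34\cosh^21<2$, \eqref{meas} follows from \eqref{m1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}.i)]
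The bound with the factor $1/e$ follows from \eqref{main0}, because $t\ge q_0$. If $q_0>0$, then $t-q_0=P(t)/P'(t)>0$. So \eqref{b2} becomes \eqref{ref2}, and \eqref{b1} together with $\log(1+\xi)\ge\xi/(1+\xi)$ gives the rest of \eqref{ref1}. If $q_0=0$, the second entry of the maximum in \eqref{ref1} vanishes, and \eqref{ref2} is the limit of \eqref{b2} as $t\downarrow0$.
\end{proof}

\subsection{Estimates in terms of the diameter of the spectrum}

\begin{proof}[Proof of Theorem \ref{T3}.i)]
The estimate for $\g=1$ is contained in Lemma \ref{Ltr}. For $\g\ge2$ let $R'$ be the monic Chebyshev polynomial of degree $\g-1$ for the interval $[\la_1^-,\la_\nu^+]$. This interval has length $4\rho$, so $|R'|\le2\rho^{\g-1}$ on it. By \eqref{tr},
$$
4\cN\le\max_k\sum_j\big|R(\la_j(k))-R(\la_j(0))\big|\le2\rho^{\g-1}\gS(H),
$$
which proves \eqref{cheb}.

Let $\cG_0$ be the subgraph of $\cG_*$ induced by the vertices of a minimal cycle $\bc$. Let $d_0\ge1$ be the rank of the group formed by the indices of its cycles. This group is generated by indices of minimal cycles. For $\g\le2$ this is clear, since $\cG_0$ has $\g$ vertices. For $\g\ge3$ the loops have zero index, parallel edges have equal indices, and $\bc$ has no chords by minimality; so the group is generated by $\tau(\bc)$. Choose $d_0$ minimal cycles with linearly independent indices, and a point $k$ whose inner product with each of these indices is $\pi$. Counting shifts and reverses, we get $\cN\ge d_0$.

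Now add the other $\nu-\g$ vertices one at a time, keeping the induced subgraph connected. Each step adds at most $\vk_+$ edges and so raises the rank by at most $\vk_+-1$. Hence
$$
d\le d_0+(\nu-\g)(\vk_+-1)\le d_0\,\vk_+^{\nu-\g},
$$
which gives the first inequality in \eqref{aux}.

All cycles in a subgraph induced by $\g-1$ vertices have zero index. So the corresponding principal submatrix of $H(k)$ has eigenvalues $\mu_1\le\dots\le\mu_{\g-1}$ independent of $k$. Put $r=\nu-\g+1$. By Cauchy interlacing, $\la_j^+\le\mu_j\le\la_{j+r}^-$ for $j\le\nu-r$. Thus no point is interior to more than $r$ bands, and $\gS(H)\le r|\s(H)|$.
\end{proof}

\section{Estimates for Laplacians}\label{S5}

\begin{proof}[Proof of Theorem \ref{T4}.i)]
The bound for $|\s(\D)|$ is \eqref{meas} with $q=0$. Let $\g\ge2$, and define $t$ by $\vt(t)=2/\g$. Then \eqref{b1}, \eqref{el1} and \eqref{el2} with $t_0=0$ and $y=2$ give
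$$
\nu\,\gS(\D)\ge2t\log\Big(1+\frac4{P(t)}\Big)\ge\frac{32}{e^2\g}>\frac4\g.
$$

The fibers of $\D_\gn$ are $\D_\gn(k)=\vk^{-1/2}\D(k)\vk^{-1/2}\ge0$, and their trace does not depend on $k$. Apply Theorem \ref{Tdet} to $W=s\vk$, where $s=t/(2\#\cE_*)$, so that $\sum_xW_x=t$. Since $\det L(k)=\det\vk\cdot\det(\D_\gn(k)+s)$, the inequality \eqref{det} holds for the matrices $\D_\gn(k)+s$. The proof of \eqref{b1}, applied to these matrices, yields
$$
\gS(\D_\gn)\ge2s\log\Big(1+\frac4{P(t)}\Big)>\frac2{\g\,\#\cE_*}.
$$

If $\g=1$, then $\gS(\D)\ge4$ by Lemma \ref{Ltr}. In this case there is a loop $\be=(x,x)$ with non-zero index, and for $\lan\tau(\be),k\ran=\pi$ we get
$$
\gS(\D_\gn)\ge\Tr\D_\gn(k)-\Tr\D_\gn(0)\ge\frac4{\vk_x}\ge\frac2{\#\cE_*}.
$$
The remaining inequalities in \eqref{lap} follow from $\g\le\nu$ and $2\#\cE_*\le\vk_+\nu$.
\end{proof}

\section{Examples}\label{S6}

\subsection{Extremal graphs}

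\begin{proposition}\label{Pex}
Let $d\ge1$, $\g\ge2$ and $t\ge0$. There is a sequence of Schr\"odinger operators with these $d$ and $\g$, with non-overlapping bands and with $q=(1-1/\g)t$, along which
$$
q_0\to F(t),\qquad \limsup\nu\,\gS(H)\le\frac8{P'(t)}.
$$
If $\g\ge3$, the graphs have no loops and no multiple edges.
\end{proposition}

\begin{proof}
\emph{Step 1: the graph.} Fix positive integers $N>\g$, $K$, $m$ and $M$. Take $d$ cycles which share one vertex $o$ and are otherwise disjoint. The first has length $\g$ and the others have length $N$. Let $x_l$ and $y_l$ be the neighbours of $o$ on the $l$-th cycle; for $\g=2$ we have $x_1=y_1$. Give one edge $(x_l,o)$ the $l$-th basis vector of $\Z^d$ as its index. Attach $m$ leaves to each $x_l$. Finally, join each of $M$ new vertices to $o$ by $K$ parallel edges. All other indices are zero.

This is the fundamental graph of a connected $\Z^d$-periodic graph whose minimal cycles have length $\g$. Put $V=w:=t/\g$ at the $\g-1$ vertices of the first cycle other than $o$, and $V=0$ elsewhere. Then $q=(1-1/\g)t$. Deleting $o$ from $H(k)$ leaves a matrix independent of $k$. By interlacing, the bands do not overlap, and $\gS(H)=|\s(H)|$.

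\emph{Step 2: the limit $M\to\infty$.} Delete also the $M$ new vertices. What remains is a real positive definite matrix $B=B_1\oplus\dots\oplus B_d$, with one block for each cycle. Let $\mu$ run over its distinct eigenvalues, $p$ in number, and let $E_\mu$ be the spectral projections. Put
$$
h(k)=\sum_{l=1}^d\big(e^{ik_l}\delta_{x_l}+\delta_{y_l}\big),\qquad r_\mu(k)=\|E_\mu h(k)\|^2.
$$
The oscillation of $r_\mu$ over $\T^d$ is $\osc r_\mu=4\sum_l|E_\mu(x_l,y_l)|$.

Eliminating all vertices but $o$, we see that $\la\notin\s(B)\cup\{K\}$ is an eigenvalue of $H(k)$ if and only if
$$
\frac{M\la}{1-\la/K}=2d-\la-\sum_\mu\frac{r_\mu(k)}{\mu-\la}.
$$
With $Q(\la)=\prod_\mu(\mu-\la)$ this becomes
\begin{equation}\label{poly}
\la Q(\la)=\frac1M\Big(1-\frac\la K\Big)
\Big((2d-\la)Q(\la)-\sum_\mu r_\mu(k)\frac{Q(\la)}{\mu-\la}\Big).
\end{equation}
This equation has degree $p+2$. Its two leading coefficients, and hence the sum of its roots, do not depend on $k$. The zeros of the left-hand side are simple. By the implicit function theorem, \eqref{poly} has the $p+1$ real roots
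\begin{equation}\label{roots}
\frac1M\Big(2d-\sum_\mu\frac{r_\mu(k)}\mu\Big)+O(M^{-2}),\qquad
\mu+\frac{r_\mu(k)}M\Big(\frac1\mu-\frac1K\Big)+O(M^{-2}),
\end{equation}
uniformly in $k$. From the sum of the roots, the last root equals
$$
c_M+\frac1{MK}\sum_\mu r_\mu(k)+O(M^{-2}),
$$
where $c_M=MK+O(1)$ does not depend on $k$. The measure $|\s(H)|$ is at most the sum of the oscillations of these $p+2$ roots. Since $\nu/M\to1$, we obtain
\begin{equation}\label{limM}
\limsup_{M\to\infty}\nu\,\gS(H)\le2\sum_\mu\Big(\frac1\mu+\frac1K\Big)\osc r_\mu
=8\sum_{l=1}^d\sum_\mu\Big(\frac1\mu+\frac1K\Big)|E_\mu(x_l,y_l)|.
\end{equation}

\emph{Step 3: the limit $m\to\infty$.} Fix $l$, and write $x=x_l$, $y=y_l$. Let $J_l$ be the matrix $B_l$ for $m=0$. It is tridiagonal, with off-diagonal entries $-1$ and diagonal entries $2+w$ for $l=1$ and $2$ for $l\ge2$. Hence
$$
J_l^{-1}(x,y)=\frac1{\det J_l},\qquad
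\det J_1=U_{\g-1}\Big(1+\frac w2\Big)=P'(t),\qquad \det J_l=N\quad(l\ge2).
$$
Eliminating the leaves, we find that for $s\ge0$ the block of $(B_l+s)^{-1}$ on the vertices of the cycle is the inverse of $J_l+s+\frac{ms}{1+s}\delta_x\delta_x^*$. So the entries of $B_l^{-1}$ and $J_l^{-1}$ at these vertices agree, and $(B_l+1)^{-1}(x,x)\le2/m$.

Deleting $x$ from $B_l$ leaves the direct sum of an identity matrix and a principal submatrix of $J_l$. By interlacing, there is $c>0$ independent of $m$ such that $B_l$ has at most one eigenvalue below $c$. By the Cauchy--Schwarz inequality,
$$
\Big(\sum_{\mu\ge c}\frac{|E_\mu(x,y)|}\mu\Big)^2
\le\sum_{\mu\ge c}\frac{E_\mu(x,x)}\mu\,\sum_\mu\frac{E_\mu(y,y)}\mu
\le\Big(1+\frac1c\Big)\frac2m\,J_l^{-1}(y,y)\to0.
$$
At most one term with $\mu<c$ is non-zero, and $\sum_\mu E_\mu(x,y)/\mu=J_l^{-1}(x,y)$. Therefore
$$
\sum_\mu\frac{|E_\mu(x,y)|}\mu\to\frac1{\det J_l}.
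$$
We always have $\sum_\mu|E_\mu(x,y)|\le1$. If $x\ne y$, then moreover
$$
\Big(\sum_\mu|E_\mu(x,y)|\Big)^2\le(B_l+1)^{-1}(x,x)\,(B_l+1)(y,y)\le\frac{2(3+w)}m\to0.
$$
Thus the upper limit of the right-hand side of \eqref{limM} as $m\to\infty$ is at most
$$
\frac8{P'(t)}+\frac{8(d-1)}N+\frac8K,
$$
and the last term is absent if $\g\ge3$. We take $K=1$ for $\g\ge3$, and $K$ large for $\g=2$. Choosing $N$, then $m$, and then $M$ large, we get the required bound for $\nu\,\gS(H)$.

\emph{Step 4: the value of $q_0$.} For large $M$ the first root in \eqref{roots} is $\la_1(k)$. Since $J_l^{-1}(x_l,y_l)>0$, its leading term is smallest at $k=0$. Hence, as $M\to\infty$,
$$
\nu\la_1^-\to\sum_{l=1}^d\big(2-f_l(x_l)-f_l(y_l)\big),\qquad
f_l=J_l^{-1}(\delta_{x_l}+\delta_{y_l}).
$$
For $l\ge2$ we have $f_l\equiv1$. With $\vt=\vt(t)$, the successive values of $f_1$ are $\cosh\big((j-\frac\g2)\vt\big)/\cosh\frac{\g\vt}2$, $j=1,\dots,\g-1$. So the limit equals
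$$
2-2\cosh\vt+2\sinh\vt\tanh\frac{\g\vt}2=-w+\frac{P(t)}{P'(t)}.
$$
Therefore $q_0=(\g-1)w-\nu\la_1^-\to F(t)$ for any fixed $N$, $K$ and $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}.ii), iii) and Theorem \ref{T2}.ii)]
Theorem \ref{T2}.ii) follows from Proposition \ref{Pex}, \eqref{ref2} and the continuity of $F^{-1}$. Given $q$, apply Proposition \ref{Pex} with $t=\g q/(\g-1)$. Along the resulting sequence
$$
\limsup\nu\,\gS(H)\,P'(q)\le\frac{8P'(q)}{P'\big(\g q/(\g-1)\big)}\le8.
$$
This is Theorem \ref{T1}.ii). As $q\to\infty$, the middle expression tends to $8(1-1/\g)^{\g-1}$, which in turn tends to $8/e$ as $\g\to\infty$. This proves Theorem \ref{T1}.iii).
\end{proof}

\subsection{Large potentials on $\Z$}

\begin{proof}[Proof of Theorem \ref{T3}.ii)]
Let $z_x=\cos\frac{\pi x}{\g-1}$ and $V_x=\mu z_x$ for $x=0,\dots,\g-1$, and let $\mu\to+\infty$. Then $\cN=1$, and both $\rho$ and $(v_*+\vk_+)/4$ are asymptotic to $\mu/2$. We have $\det(\la-H(k))=\mathcal D(\la)\pm2\cos k$, where $\mu^{-\g}\mathcal D(\mu z)\to\prod_x(z-z_x)$ coefficientwise. This yields the well-known asymptotics
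$$
\gS(H)=\big|\mathcal D^{-1}([-2,2])\big|\sim4\mu^{1-\g}\sum_x\prod_{y\ne x}|z_x-z_y|^{-1}.
$$
The Chebyshev polynomial $T_{\g-1}$ equals $(-1)^x$ at $z_x$. By the Lagrange interpolation formula, the last sum is its leading coefficient $2^{\g-2}$. Thus $\gS(H)\sim2(\mu/2)^{1-\g}$.
\end{proof}

\subsection{Laplacians with bounded degrees}
We build a period out of pieces of periodic media whose spectral gaps together cover all energies above the scale $\nu^{-2}$. The basic piece is the quarter-wave stack familiar from optics.

\begin{proof}[Proof of Theorem \ref{T4}.ii)]
Join the points $x,x+1\in\Z$ by $a_x\in\{1,4\}$ parallel edges, where $a_{x+\nu}=a_x$. Then $\vk_+\le8$ and $\s(\D)\subset[0,16]$. The Laplacian is a periodic Jacobi matrix. So its bands do not overlap, and the eigenvalues $\la_n(k)$ are even in $k$, and simple and positive for $0<k<\pi$.

\emph{Step 1: transfer matrices.} Let $0<k<\pi$ and $\la=\la_n(k)=z^2$, where $0<z\le4$. Let $\psi$ be the Bloch solution, normalized over a period. Put $\phi_x=a_x(\psi_{x+1}-\psi_x)$ and $Y_x=(\psi_x,\phi_x/z)^\top$. Then
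$$
Y_{x+1}=G_{a_x}Y_x,\qquad
G_a=G_a(z)=\begin{pmatrix}1&0\\-z&1\end{pmatrix}\begin{pmatrix}1&z/a\\0&1\end{pmatrix}.
$$
The sum of $a_x|\psi_{x+1}-\psi_x|^2$ over a period is $\la$. By the Hellmann--Feynman formula, $|\la_n'(k)|=2|\operatorname{Im}(\overline{\psi_x}\phi_x)|$, and this current does not depend on $x$. Hence
\begin{equation}\label{HF}
\sum_{x=1}^\nu|Y_x|^2\le5,\qquad |\la_n'(k)|\le z\min_x|Y_x|^2\le\frac{5z}\nu.
\end{equation}

A \emph{word} is a finite sequence of the numbers $1$ and $4$. Its \emph{trace} is the trace of the corresponding product of the matrices $G_a(z)$. Suppose that the period contains $2m+1$ consecutive copies of a word of length $\ell$ whose trace has modulus at least $2\cosh\eta$, $\eta>0$. Cyclic shifts of a word have the same trace, and $G^m+G^{-m}=(\Tr G^m)I$ for $G\in SL(2,\R)$. So for $x$ in the middle copy
$$
2\cosh(m\eta)\,|Y_x|\le|Y_{x-m\ell}|+|Y_{x+m\ell}|.
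$$
Squaring, summing over the middle copy and using \eqref{HF}, we obtain
\begin{equation}\label{barrier}
|\la_n'(k)|\le\frac{20z}\ell\,e^{-2m\eta}.
\end{equation}

\emph{Step 2: a supply of words.} Let $I_j=[2^{1-j},2^{2-j}]$, $j\ge0$. We claim that there are absolute constants $\eta,C_1>0$ and sets $\mathcal W_j$ of at most $C_1$ words, of lengths between $2^j/C_1$ and $C_12^j$, such that for each $z\in I_j$ some word of $\mathcal W_j$ has a trace of modulus at least $2\cosh\eta$.

Consider the word formed by $r$ ones followed by $2r$ fours, and put $z=\xi/r$. As $r\to\infty$, uniformly for bounded $\xi$,
$$
G_1^r\to\begin{pmatrix}\cos\xi&\sin\xi\\-\sin\xi&\cos\xi\end{pmatrix},\qquad
G_4^{2r}\to\begin{pmatrix}\cos\xi&\frac12\sin\xi\\-2\sin\xi&\cos\xi\end{pmatrix}.
$$
So the trace tends to $\frac92\cos^2\xi-\frac52$. For large $r$ it is less than $-9/4$ whenever $z\in[1.4/r,1.7/r]$. For large $j$ a bounded number of such intervals, with $r$ of order $2^j$, cover $I_j$.

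For the finitely many remaining $j$ it suffices, by compactness, to find for each $z\in(0,4]$ a word whose trace has modulus greater than $2$. For $z>2$ we have $\Tr G_1=2-z^2<-2$. For $z\le2$ we have $\Tr G_4\in[1,2)$. Then $G_4$ is conjugate to a rotation, and $G_4^{-1}$ is a limit of positive powers of $G_4$. Thus $G_4(G_4^{-1}G_1)^r$ is a limit of matrices of words. Its trace is $2-(1+3r)z^2/4$, which is less than $-2$ for large $r$. The claim is proved.

\emph{Step 3: the period.} Put $m_j=\lfloor c\,(\nu2^{-j})^{1/2}\rfloor$, where $0<c\le1$. For each $j$ with $m_j\ge1$, write each word of $\mathcal W_j$ down $2m_j+1$ times in a row. The total length is at most
$$
3cC_1^2\sum_{2^j\le\nu}(\nu2^j)^{1/2}\le11cC_1^2\nu.
$$
Fix $c$ so that $11cC_1^2\le1$, and fill the rest of the period with ones.

Let $z\in I_j$, so that $2\nu2^{-j}\le\nu z\le4\nu2^{-j}$. If $m_j\ge1$, then \eqref{barrier} gives $\nu^2|\la_n'(k)|\le10C_1(\nu z)^2e^{-2\eta m_j}$. If $m_j=0$, then $\nu z\le4c^{-2}$, and \eqref{HF} gives $\nu^2|\la_n'(k)|\le5\nu z$. In both cases
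$$
|\la_n'(k)|\le\frac{C_2}{\nu^2(1+\nu z)^2}
$$
with an absolute constant $C_2$. Since $a_x\ge1$, comparison with the Laplacian on $\Z$ yields $z\ge2\sin\frac{\pi(n-1)}{2\nu}\ge2(n-1)/\nu$. Therefore
$$
\gS(\D)\le\sum_{n=1}^\nu\int_0^\pi|\la_n'(k)|\,dk
\le\frac{\pi C_2}{\nu^2}\sum_{n\ge1}\frac1{(2n-1)^2}.
$$

Finally, double all edges of this graph, so that all degrees become even and at most $16$. Then add loops to make the graph regular of degree $\vk_+$. Its normalized Laplacian is $2\D/\vk_+$, which proves the last statement.
\end{proof}

\end{document}
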